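\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\slt}{\mathfrak{sl}(2,\mathbb{R})}
\newcommand{\so}{\mathfrak{so}(2,2)}
\newcommand{\Ht}{H_{\mathrm{top}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ret}{ret}

\begin{document}

\title[Mirror hard Lefschetz action and the $SL_2$-orbit]{The mirror hard Lefschetz action and Schmid's $SL_2$-orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forms on a semi-flat Calabi-Yau manifold carry a second $\slt$ action, mirror to the hard Lefschetz action. Leung and Li conjectured that it is related to Schmid's $SL_2$-orbit theorem. We prove a precise form of this conjecture for all polarized maximal degenerations, in every dimension. We also prove an $SL_2$-orbit theorem for the Ricci-flat metrics themselves. In particular, on the generic region their symplectic monodromy is asymptotic to translation by a Lagrangian section.

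For surfaces, and for threefolds at a large complex structure point, taking limits of harmonic forms intertwines the two actions on the whole cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a degenerating family of projective manifolds carries two commuting actions of $\slt$. One comes from the hard Lefschetz theorem. The other comes from Schmid's $SL_2$-orbit theorem \cite{Sc} and contains the logarithm of the monodromy. For Calabi-Yau manifolds, mirror symmetry should exchange them (see e.g. \cite{Ha, Le}). Their constructions are nevertheless very different. The first is induced by pointwise operators on differential forms, while the second is extracted from the asymptotics of periods.

Leung \cite{Le} found a second pointwise action on $T^n$-invariant Calabi-Yau manifolds, the \emph{mirror hard Lefschetz action}. Leung and Li \cite[\S 4]{LL} combined it with the K\"ahler identities into a Lie superalgebra $\so_{sup}$, and conjectured a close relation with Schmid's theorem in the large complex structure limit. Since a compact Calabi-Yau manifold has in general no torus symmetry, the conjecture raises two questions. (1) Which operators on the compact manifolds have the mirror action as their limit? (2) How are these operators related to Schmid's?

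Let $(X,L)$ be a polarized degeneration of Calabi-Yau $n$-folds over a punctured disc, with a semistable model. Write $t=e^{2\pi iz}$ and $z=x+iy$. Let $\omega_t$ be the Ricci-flat form in $c_1(L)/y$, and let $\mu_t$ be its volume measure, normalized to have mass one. Let $A_t$ be the harmonic representative of the Kodaira-Spencer class of $\p/\p z$. Our answer is given by the tensor
$$B_t=(\bar z-z)A_t\in\Omega^{0,1}(X_t,T^{1,0}).$$
It acts on forms by a derivation $m_t$ of type $(-1,1)$. It is symmetric, so at each point there is a unitary coframe with $m_t\varepsilon_j=\lambda_j\bar\varepsilon_j$ and $\lambda_j\geq0$. Where all $\lambda_j$ are positive, these coframes reduce the structure group to $O(n)$. There, as in \cite{LL}, the Lefschetz operators, the derivation $\varepsilon_j\mapsto\bar\varepsilon_j$ and its conjugate generate a pointwise action of $\so=\slt\oplus\slt$ on forms.

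On the other hand, the Lefschetz and Schmid actions make a reference copy $H$ of the cohomology into an $\so$-module with a Hodge structure. Each $v\in H$ has a naturally rescaled harmonic representative $\alpha_t(v)$ on $X_t$ (see section \ref{schmid}).

The degeneration is \emph{maximal} if the logarithm $N$ of the monodromy satisfies $N^n\ne0$ on $H^n$. In this case the metric SYZ theorem of Y. Li \cite{Li1, Li2, Li3} and Blum-Liu \cite{BL} provides a semi-flat limit $X_\infty$ of local covers of the $X_t$. It accounts for almost all of the volume, and has complex coordinates $W=\theta+iu$, with $\theta$ along the tori. The mirror Lefschetz operator is the derivation $dW_j\mapsto d\bar W_j$. It is the action of an element $m\in\mathfrak{sl}(2,\C)$.

\begin{thm}\label{main}
Let $(X,L)$ be a polarized maximal degeneration, and let $t\to0$.
\begin{enumerate}
\item On forms, $m_t$ converges to the mirror Lefschetz operator, smoothly on compact subsets of $X_\infty$. Globally,
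\begin{equation}\label{unitary}
\int_{X_t}\sum_j(\lambda_j-1)^2\,d\mu_t\longrightarrow0.
\end{equation}
\item On cohomology, $m_t$ converges to the action of $m$ in Schmid's $SL_2$-orbit.
\item Let $\Ht\subset H$ be the $\so$-submodule generated by all $H^{k,0}$. For $v\in\Ht$ and $\xi\in\so$,
$$\|\xi\cdot\alpha_t(v)-\alpha_t(\xi\cdot v)\|_{L^2(X_t,\mu_t)}\longrightarrow0.$$
\end{enumerate}
Conversely, a polarized degeneration satisfying \eqref{unitary} is maximal.
\end{thm}

Part (2) is a reformulation of Schmid's theorem. The content is that the same operator satisfies (1) and (3). In particular, the tangent planes of the SYZ tori are recovered from a single harmonic tensor, as the positive eigenspaces of $B_t+\bar B_t$.

The Ricci-flat forms in $c_1(L)$ define a canonical symplectic connection on the family, which lifts the Gauss-Manin connection to forms. Schmid's theorem lifts as well.

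\begin{thm}\label{orbit}
Let $(X,L)$ be a polarized maximal degeneration. Fix a path from $i$ to $\zeta$ in the upper half plane, and transport along its image under $\zeta\mapsto x+y\zeta$. As $t\to0$, the complex structure over $x+y\zeta$, pulled back to $X_t$, converges smoothly on compact subsets of $X_\infty$ to the one with $(1,0)$-forms $d\theta_j+\zeta\,du_j$. Thus the Ricci-flat structures converge to the orbit of $X_\infty$ under the mirror hard Lefschetz action. Moreover, the symplectic monodromy has the form
$$W\longmapsto W+y^{-1}(u+o(1))\qquad\text{in }C^\infty_{loc}(X_\infty).$$
\end{thm}

The tori have period lattice $y^{-1}\Z^n$, so the last map is asymptotic to translation by the Lagrangian section $\theta=u/y$. This is the description of the monodromy conjectured by Gross \cite{Gr}, in an asymptotic form on the generic region.

For arbitrary $v\in H$, the forms $\alpha_t(v)$ converge along subsequences to invariant harmonic forms $\alpha_\infty(v)$ on $X_\infty$.

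\begin{thm}\label{three}
Every limit map $\alpha_\infty$ is $\so$-equivariant on all of $H$ in the following cases:
\begin{enumerate}
\item polarized maximal degenerations with $n\leq2$;
\item degenerations of Calabi-Yau threefolds to a large complex structure point in the sense of Morrison (Definition \ref{lcs}).
\end{enumerate}
In particular, if $v$ has weight $2j$ in Schmid's splitting of the weight filtration, then every term of $\alpha_\infty(v)$ has exactly $j$ factors $d\theta$.
\end{thm}

For other maximal degenerations we obtain equivariance on $\Ht$, in degrees at most two, and for one component of $\alpha_\infty$ in each degree (Proposition \ref{top}). We do not prove it for the remaining components. Nor do we claim that $\alpha_\infty$ is injective outside $\Ht$, since harmonic forms may concentrate away from the generic region.

Here is the closest earlier work. The asymptotics of the number $\|A_t\|_{L^2}$ are due to Wang \cite{Wa}. For elliptic K3 surfaces, Gross and Wilson \cite{GW} described the collapsing metrics by gluing. For toric degenerations, Gross and Siebert \cite{GS} expressed the monodromy on cohomology through the affine structure of the base. The translation formula for the topological monodromy goes back to Clemens \cite{Cl}, and Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP} studied the symplectic geometry of maximal degenerations with K\"ahler forms that are not Ricci-flat. The metric SYZ theorem, our main input, concerns each fibre separately. The results above concern the derivatives of the metric in the moduli directions.

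Section 2 describes the two actions and collects the known results that we use. Section 3 treats limits of harmonic forms and proves Theorem \ref{main}. Theorem \ref{orbit} is proved in section 4, and the case of threefolds in section 5. The appendix contains a version of the metric SYZ theorem with parameters, which is needed in section 5.

\section{Two $\so$ actions attached to a degeneration}

In this section we first recall the semi-flat limit and the action on its forms. We then recall Schmid's action, and the equations for the variation of Ricci-flat metrics.

\subsection{The semi-flat limit}\label{sf}

A polarized degeneration is a smooth projective family over a punctured disc, meromorphic at $0$, with connected fibres, trivial relative canonical bundle and a relatively ample line bundle $L$. After a base change, which does not affect $B_t$, and after replacing $L$ by a power, we fix a semistable model on which $L$ extends to a globally generated line bundle. We write a metric on $L$ in a local frame as $e^{-4\pi y\Phi}$, so that $\omega_t=2i\p\bar\p\Phi$ for the Ricci-flat weight $\Phi$. The weight $\Phi_{FS}$ of a fixed Fubini-Study metric is plurisubharmonic (psh), and is $O(1/y)$ in frames on the model.

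Suppose that the degeneration is maximal. Each $n$-dimensional face of the essential skeleton corresponds to a point of the model with coordinates $\xi_0,\dots,\xi_n$ such that $\xi_0\cdots\xi_n=t$. Identify the open face with $\{u\in\R^n: u_j>0,\ \sum u_j<1\}$. Over any compact subset of it, and for small $t$, the formula
$$\xi_j=e^{2\pi iyW_j},\qquad W_j=\theta_j+iu_j,\quad 1\le j\le n,$$
defines a covering map $\kappa_t$ onto a subset of $X_t$, with group $y^{-1}\Z^n$. We usually omit $\kappa_t^*$ from the notation.

\begin{thm}\label{input}
For a polarized maximal degeneration the following hold.
\begin{enumerate}
\item \cite{BJ} $\kappa_t^*\mu_t=(1+o(1))\,y^nd\theta\,d\mu_0$ in $C^\infty_{loc}$, where $\mu_0$ is the Lebesgue probability measure on the union of the $n$-faces.
\item \cite{LT} The diameter of $(X_t,\omega_t)$ is bounded above and below.
\item \cite{Li1, Li2, Li3, BL} Let $\varphi$ be the non-archimedean Calabi-Yau potential \cite{BFJ}, a uniform limit of Fubini-Study potentials on the Berkovich space, and let $\ret$ be the retraction to the dual complex. There is an open subset $U$ of the open $n$-faces with $\mu_0(U)=1$, over which $\varphi=\varphi\circ\ret$. On $U$ the function $\varphi$ is smooth and convex, and $\det(\varphi_{jk})$ is a positive constant. After adding to $\Phi$ a constant depending on $t$,
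$$\kappa_t^*\Phi\longrightarrow\varphi(u)\quad\text{in }C^\infty_{loc}\text{ on }X_\infty=\{W:\ \im W\in U\}.$$
\end{enumerate}
\end{thm}

Thus $\omega_t$ converges to $\omega_\infty=\sum\varphi_{jk}\,d\theta_j\wedge du_k$. By (1), the $L^p$ norm of a pulled-back tensor on a compact subset of $X_\infty$ is at most a constant times its $L^p(\mu_t)$ norm. Hence interior elliptic estimates hold uniformly in $t$. By periodicity, locally uniform limits of such tensors are \emph{invariant}, i.e. independent of $\theta$.

\subsection{The mirror hard Lefschetz action}

Write $T^*X_\infty=T^*U\otimes\R^2$, and let $\slt=\langle N,Y,N^+\rangle$ act on forms by the derivations
$$N:d\theta_j\mapsto du_j,\qquad N^+:du_j\mapsto d\theta_j,\qquad Y:d\theta_j\mapsto d\theta_j,\ \ du_j\mapsto-du_j,$$
where $Ndu_j=N^+d\theta_j=0$. The element
$$m=\tfrac12(Y-iN-iN^+)$$
sends $dW_j$ to $d\bar W_j$ and kills $d\bar W_j$. Its pointwise adjoint is $\bar m$, and $[\bar m,m]=p-q$ on $(p,q)$-forms. The form $\omega_\infty$ is fixed, so this action commutes with the Lefschetz action. Together they give the $\so$ action of \cite{Le, LL}.

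On invariant forms $\p=-\frac i2\sum dW_j\wedge\p_{u_j}$ and $\bar\p=\frac i2\sum d\bar W_j\wedge\p_{u_j}$. Hence $[m,\bar\p]=0$ and $[m,\p]=-\bar\p$, and the K\"ahler identities extend the action to $\so_{sup}$. In \cite{LL} semi-flatness is phrased in terms of holonomy. The $O(n)$-structure of $X_\infty$ need not be parallel, which is why we restrict here to invariant forms, as in \cite{Le}.

\subsection{Schmid's action}\label{schmid}

Trivialize the cohomology of the fibres over the upper half plane, with fibre $H$, Hodge filtration $F(z)$ and monodromy $e^N$. We use the $SL_2$-orbit theorem in the following form, obtained by applying it to the primitive parts.

\begin{thm}[\cite{Sc}, see also \cite{CKS}]\label{sl2}
The operator $N$ extends to an action of $\langle N,Y,N^+\rangle$ on $H_\R$ which preserves degrees and polarizations and commutes with the Lefschetz action. The $\ell$-eigenspace of $Y$ in $H^k$ splits the monodromy weight $k+\ell$. Put $\gamma(z)=e^{xN}y^{-Y/2}$. As $y\to\infty$, the filtration $\gamma(z)^{-1}F(z)$ converges, uniformly in $x$, to a polarized Hodge structure $F$ for which $m$ has type $(-1,1)$.
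\end{thm}

We write $H^{p,q}$ for the components of $F$. For $v\in H^k$ we define
$$\alpha_t(v)=y^{-k/2}\cdot\big(\text{the harmonic representative of }\gamma(z)v\text{ on }X_t\big).$$
This does not depend on the branch of $z$, and $\alpha_t$ commutes with the Lefschetz actions. By the Hodge-Riemann relations, $\|\alpha_t(v)\|_{L^2(\mu_t)}$ converges to the suitably normalized Hodge norm $\|v\|$ of $F$. For this norm $m^*=\bar m$.

\subsection{Variation of Ricci-flat metrics}\label{var}

Consider a smooth polarized family with base coordinate $s$, and a smooth weight $\Phi$ on a fixed real multiple of $L$ such that $2i\p\bar\p\Phi$ is Ricci-flat on the fibres. The Riemannian Laplacian of a fibre is $\Delta=\Phi^{\bar kj}\p_j\p_{\bar k}$. Let $V=\p_s+\eta^j\p_j$ be the lift of $\p_s$ orthogonal to the fibres, and let $c$ be the value of the complex Hessian of $\Phi$ on $(V,\bar V)$. Horizontal transport preserves the K\"ahler forms of the fibres, and hence their probability measures $\mu$. The tensor $A=(\p_{\bar k}\eta^j)$ is the harmonic Kodaira-Spencer tensor, $A^{ab}=A^a_{\bar k}\Phi^{\bar kb}$ is symmetric, and
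\begin{equation}\label{basic}
\Phi_{s\bar k}=-\eta^j\Phi_{j\bar k},\qquad \bar V\eta^j=-\Phi^{\bar kj}c_{\bar k},\qquad \Delta c=\|A\|^2-|A|^2.
\end{equation}
Here $\|\cdot\|$ is the $L^2(\mu)$ norm. See \cite{BCS}; the second formula follows by applying $\bar V$ to the first. Over a base of higher dimension we use the polarized forms of these identities.

We need three standard facts about compact manifolds of fixed dimension with $\mathrm{Ric}\geq0$ and diameter comparable to one \cite{BM, SY}.
\begin{itemize}
\item[(R1)] The Green function is bounded below. Hence $\Delta\psi\leq a$, for a constant $a$, implies $\int(\psi-\min\psi)\,d\mu\leq Ca$.
\item[(R2)] The first nonzero eigenvalue of $-\Delta$ is comparable to one. The span $\mathcal E_\Lambda$ of the real eigenfunctions with eigenvalue at most $\Lambda$ has dimension at most $C_\Lambda$, and $|f|+|\nabla f|\leq C_\Lambda\|f\|$ on it.
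\item[(R3)] The heat kernel at time $\tau$, relative to $\mu$, is at most $C_\tau$.
\end{itemize}
By (R1) and \eqref{basic},
\begin{equation}\label{cbound}
\int(c-\min c)\,d\mu\leq C\|A\|^2.
\end{equation}
Therefore, wherever the metrics converge smoothly on $X_\infty$, interior estimates give
\begin{equation}\label{interior}
A=O(\|A\|),\qquad \nabla c=O(\|A\|^2),\qquad\text{with all fibre derivatives.}
\end{equation}

\section{Limits of harmonic forms}

In this section we show that one component of a limit of harmonic forms is determined by periods over the collapsing tori. On $\Ht$ this component already has the full Hodge norm, so no other component can occur and no mass can be lost.

\subsection{The limit map}

Let the degeneration be maximal. By interior estimates, any sequence $t\to0$ has a subsequence along which $\alpha_t(v)$ converges in $C^\infty_{loc}(X_\infty)$, for all $v\in H$, to an invariant form $\alpha_\infty(v)$ which is closed and coclosed. The map $\alpha_\infty$ is real and commutes with the Lefschetz actions. It preserves types by Theorem \ref{sl2}. By Fatou's lemma,
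\begin{equation}\label{fatou}
\int_U|\alpha_\infty(v)|^2d\mu_0\leq\|v\|^2.
\end{equation}

For $k\leq n$, let $\Pi$ be the orthogonal projection of $\bigwedge^k(T^*U\otimes\R^2)$ onto its isotypic component $\bigwedge^kT^*U\otimes\mathrm{Sym}^k\R^2$. This component contains the forms $d\theta_J$ with $|J|=k$, and its complexification contains all $(k,0)$-forms. Similarly, let $Z^k\subset H^k$ be the isotypic component of type $\mathrm{Sym}^k$ for Schmid's action.

The Casimir operator has type $(0,0)$, so $Z^k$ and its orthogonal complement are Hodge substructures. A string $v,mv,\dots,m^kv$ of nonzero classes of pure type must begin in $H^{k,0}$. Hence $[\bar m,m]=p-q$ on $Z^k\cap H^{p,q}$.

\begin{prop}\label{top}
Let $k\leq n$.
\begin{enumerate}
\item $\Pi\alpha_\infty$ is $\slt$-equivariant on $H^k$, and is independent of the subsequence.
\item $Z^k$ is the submodule generated by $H^{k,0}$. For $v\in Z^k$ we have $\alpha_\infty(v)=\Pi\alpha_\infty(v)$, and $|\alpha_\infty(v)|=\|v\|$ at every point.
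\item If $k\leq2$, then $\alpha_\infty$ is $\slt$-equivariant on $H^k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix a face. For $|J|=k$, let $C_J\subset X_t$ be the torus on which $u$ is fixed, $\theta_j$ runs over $\R/y^{-1}\Z$ for $j\in J$, and $\theta_j=0$ for $j\notin J$. It varies continuously with $u$ and $t$, and returns to itself when $t$ goes around the origin. So it defines a functional $\ell_J$ on $H^k$, independent of $u$, with $\ell_J\circ N=0$. If $Yv=\ell v$, then the mean over $C_J$ of the $d\theta_J$-coefficient of $\alpha_t(v)$ is
$$y^k\int_{C_J}\alpha_t(v)=y^{(k-\ell)/2}\ell_J(v).$$
This stays bounded. Hence $\ell_J$ vanishes on the eigenspaces with $\ell<k$. As always $\ell\le k$, the $d\theta_J$-coefficient of $\alpha_\infty(v)$ equals $\ell_J(v)$ for every $v\in H^k$.

Each $\ell_J$ is zero or a lowest weight vector of weight $-k$ in $(H^k)^*$. Therefore there is a unique equivariant map $\beta$ from $H^k$ to the image of $\Pi$ whose $d\theta_J$-coefficients are the $\ell_J$. It vanishes on the complement of $Z^k$ and commutes with $[\bar m,m]$, so it preserves types. A form of pure type $(p,q)$ in the image of $\Pi$ is determined by its $d\theta_J$-coefficients, because the type $(p,q)$ part of $\mathrm{Sym}^k\C^2$ is spanned by $(d\theta+i\,du)^p(d\theta-i\,du)^q$. Thus $\Pi\alpha_\infty=\beta$ on each $H^{p,q}$.

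(2) Let $v\in H^{k,0}$, and choose $v_t\to v$ such that $\alpha_t(v_t)$ is holomorphic. By Bochner's theorem this form is parallel. Hence $|\alpha_\infty(v)|=\|v\|$ everywhere. Moreover $\alpha_\infty(v)=\beta(v)$, since it has type $(k,0)$. Applying this to the component of $v$ orthogonal to $Z^k$ shows that $H^{k,0}\subset Z^k$. So $H^{k,0}$ is the space of highest weight vectors of $Z^k$ for $[\bar m,m]$.

At each point, $\beta$ is an equivariant map between modules with $m^*=\bar m$, and it is isometric on these vectors. It is therefore isometric on $Z^k$. Since $\mu_0(U)=1$, inequality \eqref{fatou} forces $(1-\Pi)\alpha_\infty=0$ on $Z^k$.

(3) By (2), $H^k=Z^k$ for $k\leq1$, and the complement of $Z^2$ has type $(1,1)$. So $m$ and $\bar m$ vanish on this complement. It is mapped into $\ker\Pi=\mathrm{Sym}^2T^*U\otimes\bigwedge^2\R^2$, where the action is also trivial.
\end{proof}

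Together with the Lefschetz decomposition, part (3) proves Theorem \ref{three}(1).

\subsection{Proof of Theorem \ref{main}}

We begin with (2), which holds for every polarized degeneration. Since $\gamma(x+y\zeta)=\gamma(z)\gamma(\zeta)$, the holomorphic maps $\zeta\mapsto\gamma(z)^{-1}F(x+y\zeta)$ converge locally uniformly to $\zeta\mapsto\gamma(\zeta)F$. So their derivatives at $\zeta=i$ converge. By Griffiths' formula, the derivative of $F(z)$ is the operator induced by $A_t$ on Dolbeault cohomology. The derivative of the limit is the $(-1,1)$-component of
$$N=\tfrac i2\big(m-\bar m-[\bar m,m]\big),$$
namely $\frac i2m$. As $B_t=-2iyA_t$, we obtain the precise form of (2):
\begin{equation}\label{higgs}
\text{the harmonic part of }m_t\alpha_t(v)\text{ is }\alpha_t(mv+o(\|v\|)).
\end{equation}

Let $\Omega_t=\alpha_t(v_t)$ be holomorphic volume forms of length one, with $v_t\to v\in H^{n,0}$. The map $B\mapsto B\cdot\Omega_t$ is a parallel isometry onto the $(n-1,1)$-forms. Hence $m_t\Omega_t$ is itself harmonic, and
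\begin{equation}\label{momega}
m_t\Omega_t=\alpha_t(mv+o(1)),\qquad \int_{X_t}\sum_j\lambda_j^2\,d\mu_t\longrightarrow\|mv\|^2.
\end{equation}
The unit vector $v$ spans $H^{n,0}$ and is killed by $\bar m$. So it generates a module $\mathrm{Sym}^\nu$, and $\|mv\|^2=\nu$. If \eqref{unitary} holds, then $\nu=n$ and $N^n\neq0$. This proves the converse statement.

Now let the degeneration be maximal. Then $\nu=n$ by Proposition \ref{top}. The same proposition shows that on each face $\Omega_t$ converges to a nonzero constant multiple $\Omega_\infty$ of $dW_1\wedge\dots\wedge dW_n$, and that $m_t\Omega_t$ converges to $m\Omega_\infty$. Hence
$$B_t\longrightarrow\sum_jd\bar W_j\otimes\p/\p W_j\qquad\text{in }C^\infty_{loc}(X_\infty).$$
Over a compact set $K\subset U$ we have $\lambda_j\to1$ uniformly. By \eqref{momega}, the integral of $\sum\lambda_j^2$ over the rest of $X_t$ tends to $n(1-\mu_0(K))$. Letting $K$ exhaust $U$ gives \eqref{unitary}, and proves (1).

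For (3), note that $B_t$ is real analytic and, for small $t$, somewhere invertible. So the $\so$ action on $X_t$ is defined almost everywhere. It is given by uniformly bounded operators, which converge over each $K$ to those of $X_\infty$. The module $\Ht$ is spanned by the Lefschetz images of the $Z^k$. By Proposition \ref{top}, $\alpha_\infty$ is equivariant on it, so the difference in (3) tends to zero over $K$. Equality holds in \eqref{fatou} on $Z^k$. Hence for $v\in\Ht$ the upper limit of the $L^2$ norm of $\alpha_t(v)$ on the rest of $X_t$ tends to zero as $K$ exhausts $U$. The same holds for $\xi\cdot v$, and (3) follows. \qed

\section{An $SL_2$-orbit theorem for Ricci-flat metrics}

Theorem \ref{main} determines the limit of $\bar\p V$. To determine the parallel transport we need $V$ itself, and this involves a derivative of $\Phi$ in the base direction. The following lemma supplies it. We use the notation of section \ref{var}; the first two formulas in \eqref{basic} hold for any function which is strictly psh on the fibres.

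\begin{lemma}\label{lift}
Let $\Phi_i$ and $\Phi_\infty$ be smooth real functions of $(W,s)$ on an open subset of $\C^n\times\C$, strictly psh in $W$. Suppose that $\p_{\bar W}\Phi_i\to\p_{\bar W}\Phi_\infty$ locally uniformly with all $W$-derivatives. Suppose also that $\p_{\bar W}c_i$, and $\p_{\bar W}\eta_i$ with all its $W$-derivatives, are locally uniformly bounded. Then $\eta_i\to\eta_\infty$ locally uniformly with all $W$-derivatives.
\end{lemma}

\begin{proof}
Put $p_i=\p_{\bar W}\Phi_i$ and $g_i=\p_Wp_i$. By \eqref{basic}, on compact sets
\begin{equation}\label{system}
\p_sp_i=-g_i\eta_i,\qquad|\p_{\bar s}\eta_i|\leq C(1+|\eta_i|).
\end{equation}
Suppose that $|\eta_i(W_i,s_i)|\to\infty$ at points of a compact set. Fix a small $\delta>0$, and let $s_i'$ maximize $(\delta-|s-s_i|)\,|\eta_i(W_i,s)|$ on $|s-s_i|\le\delta$. Put $Q_i=|\eta_i(W_i,s_i')|$, so that $Q_i\to\infty$. The functions
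$$f_i(\zeta)=Q_i^{-1}\eta_i(W_i,s_i'+\zeta/Q_i)$$
satisfy $|f_i(0)|=1$. On discs of radii tending to infinity they satisfy $|f_i|\leq2$ and $\bar\p f_i\to0$. Hence a subsequence converges locally uniformly to a function $f$ with $|f(0)|=1$.

Along a further subsequence, $p_i(W_i,s_i'+\zeta/Q_i)$ converges locally uniformly to a constant. Its $\zeta$-derivative is $-g_if_i$, which converges to $-gf$ with $g$ a constant invertible matrix. So $f=0$, a contradiction.

Thus $\eta_i$ is locally bounded, and so are $\p_{\bar s}\eta_i$ and $\p_{\bar W}\eta_i$. The estimates for $\bar\p$ make the $\eta_i$ equicontinuous and bound all their $W$-derivatives. By the first equation in \eqref{system}, the only possible limit is $\eta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Take a sequence $z=x+iy$ with $y\to\infty$. Use $\zeta$ as the base coordinate, so that the fibre over $\zeta$ is the one over $x+y\zeta$. On all these fibres keep the same factor $y$ in the coordinates $\xi_j=e^{2\pi iyW_j}$ and in the weight $\Phi$. By Theorem \ref{input}, and up to adding functions of $\zeta$, the weight converges locally uniformly with all $W$-derivatives to
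$$\Phi_\infty(W,\zeta)=\im\zeta\cdot\varphi(u),\qquad u=\im W/\im\zeta.$$
The Kodaira-Spencer tensor of $\p_\zeta$ has locally bounded $L^2$ norm by \eqref{momega}. So \eqref{interior} gives the remaining hypotheses of Lemma \ref{lift}.

The limiting horizontal lift annihilates $\p_{\bar W}\Phi_\infty=\frac i2\nabla\varphi(u)$, hence annihilates $u$. Therefore
$$V\longrightarrow\p_\zeta+\sum_ju_j\,\p_{W_j}.$$
Transport for the limit sends $\theta+iu$ to $\theta+\zeta u$. By continuous dependence for ordinary differential equations, the actual transport converges smoothly to this map. It pulls $dW$ back to $d\theta+\zeta\,du$, which is a multiple of $\gamma(\zeta)(d\theta+i\,du)$. This proves the first assertion.

The monodromy is the transport from $\zeta=i$ to $\zeta=i+1/y$. These two fibres coincide, and so do their coordinates $W$. Integrating the velocity $u+o(1)$ over a time $1/y$ gives the stated formula. The section $\theta=u/y$ is Lagrangian for $\omega_\infty$ because $(\varphi_{jk})$ is symmetric.
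\end{proof}

\section{Calabi-Yau threefolds}

In this section we prove Theorem \ref{three}(2). We first reduce it to the statement that the limits of all Kodaira-Spencer tensors are real. We then show that this statement is unchanged when the coordinates of the degenerating curve are multiplied by units. Finally we prove it for one well chosen curve, using the holonomy of the symplectic connection.

\subsection{Reduction to a reality statement}

Consider a smooth projective family of polarized Calabi-Yau threefolds with $b_1=0$ over a smooth variety $S$ of dimension $d=h^{2,1}$. Let $0$ be a point of a smooth compactification, with algebraic local coordinates $q_j$ in which $S=\{q_1\cdots q_d\neq0\}$. Suppose that the local monodromies are unipotent, with logarithms $N_j$. All positive combinations of the $N_j$ define the same weight filtration on $H^3$, and each $N_j$ lowers it by two \cite{CK}.

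\begin{defn}[\cite{Mo}]\label{lcs}
The point $0$ is a large complex structure point if $(\sum N_j)^3\neq0$, and $N_1,\dots,N_d$ map a generator of $\mathrm{Gr}_6H^3$ to a basis of $\mathrm{Gr}_4H^3$. A degeneration to $0$ is the pull-back of the family by $q_j=\sigma_j(t)t^{a_j}$, where $a_j\in\Z_{>0}$, and $\sigma_j$ is holomorphic with $\sigma_j(0)\neq0$.
\end{defn}

Fix such a degeneration. It is maximal, with $N=\sum a_jN_j$. For $s\in\C^d$ let $X_{t,s}$ be the fibre over $q_j=e^{2\pi is_j}t^{a_j}$, with its Ricci-flat form in $c_1(L)/y$. Thus $X_t=X_{t,s(t)}$ with $s(t)$ bounded. Let $A_j$ be the harmonic Kodaira-Spencer tensor of $\p/\p s_j$.

By the nilpotent orbit theorem \cite{Sc}, there is a holomorphic volume form with class $\Omega=\exp(zN+\sum s_jN_j)\varpi(q)$, where $\varpi$ is holomorphic at $0$. We normalize it so that the component $e$ of $\varpi(0)$ with $Ye=3e$ is real; this component is nonzero. Let $e_j$ be the component of $N_je$ with $Ye_j=e_j$. The $e_j$ form a real basis of this eigenspace. Since $\gamma(z)^{-1}e^{zN}=e^{iN}y^{Y/2}$, we have, locally uniformly in $s$,
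\begin{equation}\label{periods}
y^{-3/2}\gamma(z)^{-1}\Omega\to e^{iN}e,\qquad y^{-1/2}\gamma(z)^{-1}\p_{s_j}\Omega\to e^{iN}e_j.
\end{equation}

For functions $f,f'$ on $X_{t,s}$ put
$$I_j(f,f')=y\int A_j^{ab}f_af'_b\,d\mu.$$
Under horizontal transport, the $s_j$-derivative of the Dirichlet form $\int\Phi^{\bar ka}f_af'_{\bar k}\,d\mu$ is $-I_j/y$.

\begin{lemma}\label{bounds}
There is a constant $C$ such that, for $s$ in any bounded set and $y$ large depending on that set,
$$\|A_j\|\leq C/y,\qquad C^{-1}\le\mathrm{diam}\,X_{t,s}\leq C.$$
Eigenvalues of $-\Delta$ below a fixed bound vary by $O(1/y)$ on bounded sets of $s$.
\end{lemma}

\begin{proof}
We have $\|A_j\|^2=-\p_{s_j}\p_{\bar s_j}\log|\int\Omega\wedge\bar\Omega|$, and $\gamma(z)$ preserves the intersection form. So by \eqref{periods}, $y\|A_j\|$ has a limit independent of $s$.

By the min-max principle and the scale invariant form of (R2), the logarithm of the first eigenvalue has derivative at most $C\sum\|A_j\|$. That eigenvalue is comparable to $\mathrm{diam}^{-2}$, so the diameter bounds follow from those for $X_t$. The same argument with $\mathcal E_\Lambda$ gives the last assertion.
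\end{proof}

By \eqref{interior}, along a subsequence the tensors $-2iyA_j$ on $X_t$ converge to invariant tensors $\sum(E_j)^a_k(u)\,d\bar W_k\otimes\p/\p W_a$ on $X_\infty$.

\begin{lemma}\label{reduce}
If all such limit matrices $E_j$ are real, then Theorem \ref{three}(2) holds.
\end{lemma}

\begin{proof}
By Proposition \ref{top} and the Lefschetz decomposition, only $H^3$ remains. Since $b_3=2d+2$, we have $H^3=Z^3\oplus P\oplus NP$, where $P$ consists of the classes with $Yv=v$ and $N^2v=0$. Let $v=\sum b_je_j\in P$ be real, and put $E=\sum b_jE_j$.

By Proposition \ref{top}, $\alpha_\infty(e^{iN}e)=\lambda\,dW_1\wedge dW_2\wedge dW_3$, with $\lambda$ a nonzero real constant on each face. By \eqref{periods}, the class $v+iNv=e^{iN}v$ lies in $F^2$. It is orthogonal to $Z^3$, so it has type $(2,1)$. The $(2,1)$-component of $\p_{s_j}\Omega$ is represented by the harmonic form $A_j\cdot\Omega$. Hence \eqref{periods} gives
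$$\alpha_\infty(v+iNv)=\tfrac i2\lambda\sum E^a_k\,d\bar W_k\wedge\iota_{\p/\p W_a}(dW_1\wedge dW_2\wedge dW_3).$$
The projection $\Pi$ kills the left side, so $\operatorname{tr}E=0$. We may therefore replace $\frac i2d\bar W_k$ by $du_k=\frac i2(d\bar W_k-dW_k)$. The right side becomes $e^{iN}\beta$, where
$$\beta=\lambda\sum E^a_k\,du_k\wedge\iota_{\p/\p\theta_a}(d\theta_1\wedge d\theta_2\wedge d\theta_3).$$
This form is real, $Y\beta=\beta$, and $N^2\beta=0$ because $\operatorname{tr}E=0$. Taking real and imaginary parts gives $\alpha_\infty(v)=\beta$ and $\alpha_\infty(Nv)=N\beta$. So $\alpha_\infty$ is equivariant on the span of $v$ and $Nv$.
\end{proof}

\subsection{Independence of the curve}

We express the reality of $E_j$ in a way that does not refer to the semi-flat region. Say that a bounded function $s(t)$ has \emph{property $(*)$} if, for every $j$ and $\Lambda$, the restriction of $\re I_j$ to the space $\mathcal E_\Lambda$ of $X_{t,s(t)}$ tends to zero as $t\to0$.

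\begin{lemma}\label{star}
A degeneration to $0$ has property $(*)$ if and only if all its limits $E_j$ are real.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Ibound}
|I_j(f,f')|\leq C\,\|\nabla f\|\,\sup|\nabla f'|.
\end{equation}
Suppose that real functions $f,f'$ have uniformly bounded gradients and converge in $C^1_{loc}(X_\infty)$. Since $yA_j$ is bounded in $L^2$, sets of small measure contribute little to $I_j$. Thus, using the same letters for the limits,
$$I_j(f,f')\longrightarrow-\frac i2\int_UE_j^{ab}\,\p_{u_a}f\,\p_{u_b}f'\,d\mu_0,\qquad E_j^{ab}=(E_j)^a_k\varphi^{kb}=E_j^{ba}.$$
By (R2) and interior estimates, this applies along subsequences to unit vectors of $\mathcal E_\Lambda$. So reality implies $(*)$.

Conversely, assume $(*)$. A real function $\chi\in C_c^\infty(U)$ defines functions on $X_t$ with bounded gradient and Laplacian. Their projections $\chi^\Lambda$ to $\mathcal E_\Lambda$ satisfy $\|\nabla(\chi-\chi^\Lambda)\|\leq C\Lambda^{-1/2}$. By \eqref{Ibound},
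$$|I_j(\chi,\chi)-I_j(\chi^\Lambda,\chi^{\Lambda'})|\leq C\Lambda^{-1/2}+C_\Lambda\Lambda'^{-1/2}.$$
Letting $t\to0$, then $\Lambda'\to\infty$, then $\Lambda\to\infty$, we get $\int\im E_j^{ab}\,\p_{u_a}\chi\,\p_{u_b}\chi\,d\mu_0=0$. Rapidly oscillating choices of $\chi$ show that $\im E_j=0$.
\end{proof}

\begin{prop}\label{liouville}
If one constant $s^0\in\C^d$ has property $(*)$, then so does every bounded function $s(t)$.
\end{prop}

\begin{proof}
Take a sequence $t\to0$, and restrict the family to the line $s=s^0+\zeta(s(t)-s^0)$. Let $V$ be the horizontal lift of $\p_\zeta$. All estimates below are for $\zeta$ in bounded sets.

Pass to a subsequence and increase $\Lambda$, so that $\Lambda$ stays a definite distance from the spectrum at $\zeta=0$. By Lemma \ref{bounds} the same holds for bounded $\zeta$. So the spaces $\mathcal E_\Lambda$ form a smooth Euclidean vector bundle. Give it the connection obtained by differentiating along horizontal lifts and projecting.

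Let $f$ be a section which, at a given point, is a unit eigenfunction with eigenvalue $\lambda$. Let $g$ be an eigenfunction there with eigenvalue $\lambda'>\Lambda$. Differentiating the eigenvalue equation gives
$$(\lambda'-\lambda)\int(Vf)g\,d\mu=y^{-1}\sum_j(s_j(t)-s_j^0)I_j(f,g).$$
By \eqref{Ibound}, the component of $Vf$ orthogonal to $\mathcal E_\Lambda$ is $O(1/y)$ in $W^{1,2}$. By \eqref{basic}, $[V,\bar V]$ is a constant multiple of the Hamiltonian field of $c$. For unit vectors $f,f'\in\mathcal E_\Lambda$, we have by \eqref{cbound}
$$\int\{c,f\}f'\,d\mu=\int(c-\min c)\{f,f'\}\,d\mu=O(y^{-2}).$$
Hence the curvature of $\mathcal E_\Lambda$ is $O(y^{-2})$. If $f,f'$ belong to a real orthonormal frame which is parallel along rays from $\zeta=0$, it follows that $\bar Vf$ and $\bar Vf'$ are $O(1/y)$ in $W^{1,2}$.

We claim that $\p_{\bar\zeta}I_j(f,f')=O(1/y)$. Differentiating \eqref{basic} along the fibre gives $\bar VA_j^{ab}=-\nabla^a\nabla^bc'$, where $c'$ is the polarization of $c$ in the directions $\p_{s_j}$ and $\p_\zeta$. Also $\bar V(f_a)=(\bar Vf)_a-\overline{A^k_{\bar a}}f_{\bar k}$, where $A$ belongs to $\p_\zeta$. Therefore
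$$\p_{\bar\zeta}I_j(f,f')=I_j(\bar Vf,f')+I_j(f,\bar Vf')-y\int(\nabla^a\nabla^bc')f_af'_b\,d\mu+O(y\|A_j\|\|A\|).$$
All terms except the integral are $O(1/y)$.

By polarization, it is enough to estimate the integral for the real function $c$ of a single direction. Put $\tilde c=c-\min c$. Two integrations by parts turn the integral into
$$\int\tilde c\,\big(\nabla^bf_a\nabla^af'_b+\Delta f\Delta f'+f'_b\nabla^b\Delta f+f_a\nabla^a\Delta f'\big)\,d\mu.$$
The last three terms in the bracket are bounded by (R2). For the first, Bochner's formula gives
$$\int\tilde c\,|\nabla^2f|^2d\mu=\frac12\int|\nabla f|^2\Delta c\,d\mu-\int\tilde c\,\langle\nabla f,\nabla\Delta f\rangle\,d\mu=O(y^{-2}),$$
by \eqref{basic} and \eqref{cbound}, and likewise for $f'$. So the integral is $O(y^{-2})$, and the claim follows.

By \eqref{Ibound} and the claim, a subsequence of the functions $\zeta\mapsto I_j(f,f')$ converges locally uniformly to an entire function. This function is bounded, because the constant in Lemma \ref{bounds} does not depend on the bounded set. So it is constant. Its real part vanishes at $\zeta=0$, and hence at $\zeta=1$.
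\end{proof}

\subsection{Holonomy along the boundary torus}

Put $\sigma_j=e^{2\pi is_j}$, so that $\sigma\in T=(\C^*)^d$. After a base change in $t$, semistable reduction at the generic point of $\{t=0\}\times T$ gives a family of semistable models. It is parametrized by a connected finite \'etale cover $T'$ of a Zariski open subset of $T$. We choose $T'$ so that all strata are smooth over it with connected fibres. We also arrange that the coordinates $\xi_j$ and the frames of $L$ in section \ref{sf} are defined along all of $T'$. The following proposition is proved in the appendix.

\begin{prop}\label{uniform}
There is a point $\sigma^0\in T'$ with the following property. Let $U$ and $\varphi$ belong to the degeneration $\sigma=\sigma^0$, and let $K\subset U$ be a closed ball. Then there is a Zariski open neighbourhood $T''\subset T'$ of $\sigma^0$ such that, for a suitable normalization, $\Phi\to\varphi(u)$ over $K$ with all $W$-derivatives, locally uniformly in $\sigma\in T''$.
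\end{prop}

\begin{prop}\label{real}
For the degeneration $\sigma=\sigma^0$, all limits $E_j$ are real.
\end{prop}

\begin{proof}
We work over the interior of a ball $K$, and over $T''$. Write the horizontal lift of $\p_{s_j}$ as $\p_{s_j}+y^{-1}\eta_j\cdot\p_W$. Then $yA_j=\p_{\bar W}\eta_j$. By \eqref{interior} and Lemma \ref{bounds}, this is bounded with all $W$-derivatives, and in the limit the bounds are independent of $\sigma$. Lemma \ref{lift} gives $\eta_j/y\to0$ with all $W$-derivatives. By \eqref{basic} and \eqref{interior},
$$\p_{\bar s_l}\eta_j=-y^{-1}\bar\eta_l\cdot\p_{\bar W}\eta_j+O(1/y)\longrightarrow0,$$
again with all $W$-derivatives. So along a subsequence $-2i\p_{\bar W}\eta_j$ converges locally uniformly to a matrix which is holomorphic and bounded in $\sigma\in T''$. As $T''$ is a connected algebraic variety, this limit is independent of $\sigma$, and equals $E_j(u)$.

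By periodicity, $\eta_j$ differs from its $\theta$-average by $O(y^{-1}\sup|\nabla_W\eta_j|)=o(1)$. The $u$-derivative of that average is the average of $-2i\p_{\bar W}\eta_j$. Fixing $W_0=iu_0$, we conclude that
\begin{equation}\label{G}
\eta_j(W,\sigma)-\eta_j(W_0,\sigma)\longrightarrow G_j(u),\qquad \p_uG_j=E_j,\quad G_j(u_0)=0.
\end{equation}

Take a loop in $T''$ based at $\sigma^0$. Put $b_j=\oint ds_j\in\Z$ and $G=\sum b_jG_j$. Horizontal trajectories over the loop move by $o(1)$ in $W$. By \eqref{G}, the holonomy has the form
$$W\longmapsto W+y^{-1}\delta(W),\qquad\delta(W)=\delta_0+G(u)+o(1),$$
where $\delta/y\to0$ in $C^1$, and $\delta_0\in\C^3$ depends only on $t$. Subtracting a vector of $\Z^3$, we may assume that $\re\delta_0$ is bounded.

For fixed $t$, the form $2i\p\bar\p\Phi$ has the single-valued primitive $i(\bar\p-\p)\Phi$ on the part of the total space that we are considering. It vanishes on the cylinder swept out by transporting a loop of a fibre, since horizontal vectors are orthogonal to the fibres. So the holonomy preserves the integral of the primitive over loops.

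Apply this to the circle in the direction $\theta_k$ at height $u$. The cylinder $W+\tau\delta(W)/y$, $0\leq\tau\leq1$, joins this circle to its image inside the fibre, so it has symplectic area zero. As $\omega_t\to\omega_\infty$, multiplying this area by $y^2$ gives
$$\sum_l\varphi_{kl}(u)\,\im(\delta_0+G(u))_l=o(1+|\delta_0|).$$
At $u=u_0$ this shows that $\im\delta_0\to0$. Then it shows that $\im G(u)=0$ for all $u$. Thus $\sum b_jE_j$ is real.

The map $T''\to T$ is dominant, so the vectors $b$ form a subgroup of finite index in $\Z^d$. Hence each $E_j$ is real in the interior of $K$, and $K$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(2)]
By Proposition \ref{real} and Lemma \ref{star}, the degeneration $\sigma=\sigma^0$ has property $(*)$. By Proposition \ref{liouville}, so does the given degeneration. Lemmas \ref{star} and \ref{reduce} complete the proof.
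\end{proof}

\section{Appendix}

We prove Proposition \ref{uniform}. Here $n=3$, and estimates are locally uniform in $\sigma\in T'$. The computation in polar coordinates behind Theorem \ref{input}(1) is uniform in this sense, and $\mu_0$ is independent of $\sigma$. We normalize the global function $\psi=\Phi-\Phi_{FS}$ by
$$\int e^{-\psi}d\mu=1\qquad\text{on each fibre.}$$
Then $\min\psi\leq0\leq\int\psi\,d\mu$. Since $\Delta\psi\leq n$, fact (R1) and Lemma \ref{bounds} give
\begin{equation}\label{psib}
\psi\geq-C,\qquad\int|\psi|\,d\mu\leq C,
\end{equation}
with $C$ independent of $\sigma$ for large $y$. By Theorem \ref{input} and bounded convergence, for each fixed $\sigma$ the function $\psi$ converges almost everywhere over the faces to a convex function $\varphi_\sigma(u)$ with $\int e^{-\varphi_\sigma}d\mu_0=1$.

\subsection{Convergence in measure}

The proof of the next lemma adapts the Green function argument of \cite{BCS} to our normalization; compare also \cite{CGP}.

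\begin{lemma}\label{hartogs}
The function $\varphi_\sigma=\varphi$ is independent of $\sigma$. Locally uniformly in $\sigma$, we have $\psi\leq\varphi(u)+o(1)$ over compact subsets of the open faces, and $\psi-\varphi(u)\to0$ in measure.
\end{lemma}

\begin{proof}
Fix $t$ and a unit direction in the $s$-space. By \eqref{basic}, and since $\Phi_{FS}$ is psh, $\bar VV\psi+\Phi^{\bar kj}c_{\bar k}\psi_j\leq c$. Differentiating the normalization twice gives $\int e^{-\psi}\bar VV\psi\,d\mu=\int e^{-\psi}|V\psi|^2d\mu\geq0$. Put $\tilde c=c-\min c$ and integrate by parts. We get
$$0\leq\int e^{-\psi}\big(c+\tilde c\,(\Delta\psi-|\nabla\psi|^2)\big)d\mu\leq\min c+(n+1)\int e^{-\psi}\tilde c\,d\mu.$$
By \eqref{cbound} and \eqref{psib}, $c\geq-Cy^{-2}$. Thus $\Phi+Cy^{-2}|s|^2$ is psh in $(W,s)$.

By \eqref{psib} and the mean value inequality in $W$, the weight $\Phi$ is bounded over compact subsets of the open faces, by a constant independent of $\sigma$ for large $y$. So a subsequence converges in $L^1_{loc}$ to a psh function of $(W,\sigma)$ which is bounded in $\sigma$. Bounded psh functions on $T'$ are constant, so the limit is independent of $\sigma$. By Fubini's theorem it equals $\varphi_\sigma(u)$ for almost every $\sigma$. Call it $\varphi(u)$. It is continuous, and $\int e^{-\varphi}d\mu_0=1$.

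Hartogs' lemma now gives the upper bound. So $e^{-\psi}\geq e^{-\varphi}-o(1)$ outside a set of arbitrarily small measure. Since both functions have integral one, we get convergence in measure. This shows that $\varphi_\sigma=\varphi$ for every $\sigma$, and that the limit does not depend on the subsequence.
\end{proof}

\subsection{Algebraic barriers}

A uniform lower bound requires global psh approximations of $\varphi$ which are valid for many $\sigma$ at once. Let $\mathcal X$ be the total space of our family of models, over an affine \'etale neighbourhood of $\{t=0\}\times T'$.

Consider the following data: an integer $l>0$, finitely many rational points $x_i$ of the dual complex including all vertices, and rational numbers $\beta_i$. Let $\mathfrak a$ be the fractional ideal of functions regular off $t=0$ with $\log|f|(x_i)\leq\beta_i$ for all $i$. It is locally monomial. Let $\mathfrak b$ be the fractional ideal generated by the global sections of $L^l\otimes\mathfrak a$. It is trivial off $t=0$. Fix a log resolution of $\mathfrak b$ and $t$. There is a nonempty Zariski open set $T_{\mathfrak b}\subset T'$ over which:
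\begin{itemize}
\item the strata of the resolution are smooth and surjective;
\item every section of $L^l\otimes\mathfrak a$ on a slice $\{\sigma=\mathrm{const}\}$ extends to $\mathcal X$.
\end{itemize}
The second property follows from generic flatness of the direct images, and base change. There are countably many data. We choose $\sigma^0$ in the intersection of all the sets $T_{\mathfrak b}$.

For generators $g_\nu$ of the sections of $L^l\otimes\mathfrak a$, put
$$\psi_{\mathfrak b}=\frac1{4\pi ly}\log\sum_\nu|g_\nu|^2_{FS}.$$
This function is bounded above, and $\Phi_{FS}+\psi_{\mathfrak b}$ is psh.

\begin{lemma}\label{barrier}
For each $\epsilon>0$ there are data such that, over compact subsets of $U$ and locally uniformly in $\sigma\in T_{\mathfrak b}$,
$$\varphi(u)-\epsilon-o(1)\leq\psi_{\mathfrak b}\leq\varphi(u)+2\epsilon+o(1).$$
\end{lemma}

\begin{proof}
On the Berkovich space of the slice $\sigma^0$, choose a Fubini-Study potential $l^{-1}\max\log|g'_\nu|$ between $\varphi-\epsilon$ and $\varphi$. Let the $x_i$ be the vertices of a rational subdivision on whose cells $\varphi$ oscillates by at most $\epsilon$. Choose $\beta_i$ with $\varphi(x_i)\leq\beta_i/l\leq\varphi(x_i)+\epsilon$.

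The $g'_\nu$ are sections of $L^l\otimes\mathfrak a$ on the formal slice. By the choice of $\sigma^0$, they are $\C[[t]]$-linear combinations of the $g_\nu$. Hence $\phi=l^{-1}\log|\mathfrak b|$ is at least $\varphi-\epsilon$. The function $\phi$ is convex on faces, satisfies $\phi\le\phi\circ\ret$, and is at most $\beta_i/l$ at $x_i$. Since $\varphi=\varphi\circ\ret$ over $U$, we obtain
$$\varphi\circ\ret-\epsilon\leq\phi\leq\varphi\circ\ret+2\epsilon\qquad\text{over }U.$$

On the resolution, $t$, the $\xi_j$ and a generator of $\mathfrak b$ are locally monomials times units. So the value of $(\psi_{\mathfrak b},u)$ at any point lies within $O(1/y)$ of a value of $(\phi,\ret)$ on the dual complex of the resolved slice. The set of these values is the same for all $\sigma\in T_{\mathfrak b}$. The inequalities for $\sigma^0$ therefore give the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{uniform}}

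Choose a closed ball $K'\subset U$ containing $K$ in its interior, and a small $\epsilon>0$. Let $T''=T_{\mathfrak b}$ be given by Lemma \ref{barrier}, and put
$$w=\max(\psi_{\mathfrak b}-\psi-3\epsilon,\,0).$$
This function is bounded, and it tends to zero in measure by Lemmas \ref{hartogs} and \ref{barrier}. Also $\Delta w\geq-n$ in the sense of distributions. By (R3), for every $\tau>0$,
$$w\leq e^{\tau\Delta}w+n\tau\leq C_\tau\int w\,d\mu+n\tau.$$
Hence $w\to0$ uniformly. Together with the two lemmas, this gives $|\Phi-\varphi(u)|\leq5\epsilon$ over $K'$ for large $y$.

By Theorem \ref{input}(1), $\det(\Phi_{j\bar k})$ converges smoothly to the constant determinant of the complex Hessian of $\varphi(u)$. Choose $\epsilon$ small in terms of $K$, $K'$ and $\varphi$. Then Savin's small perturbation theorem \cite{Sa}, applied as in \cite{Li1}, bounds $\Phi$ in $C^{2,\alpha}$ over a neighbourhood of $K$. Schauder estimates bound all its $W$-derivatives. Convergence in measure now implies smooth convergence over $K$, locally uniformly in $\sigma\in T''$. \qed

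\end{document}
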